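\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal fairness guarantees for any number of classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-class predictor can be made to satisfy \emph{Demographic Parity} approximately by shifting its scores, the shifts being learned from unlabeled data. Existing joint guarantees on the unfairness and the risk of such rules deteriorate with the number $K$ of classes. We show that this dependence can be removed. For $M$ sensitive groups with at least $N_{\min}$ unlabeled points each, we give a post-processing procedure whose cost in unfairness and in risk is at most an absolute constant times $\sqrt{\log(M/\delta)/N_{\min}}$, with probability $1-\delta$. No assumption is made on the distribution, and $K$ may exceed the sample size. A matching lower bound shows that this rate is minimax optimal jointly in $K$, $M$, $N_{\min}$ and $\delta$. The main tool is a dimension-free concentration inequality for the decision regions selected by a convex program.
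\end{abstract}

\section{Introduction}

Demographic Parity (DP)~\cite{calders} asks that each label be predicted at the same rate in all sensitive groups. Post-processing is a convenient way to enforce it, since it needs neither labels nor retraining. In the multi-class setting, Denis, Elie, Hebiri and Hu~\cite{denis} showed that the most accurate $\varepsilon$-fair classifier maximizes suitably shifted conditional probabilities, and they proposed to learn the shifts from $N$ unlabeled points. Their main statistical result is a distribution-free guarantee: the expected unfairness of this plug-in rule is at most $\varepsilon+C/\sqrt N$, where $C$ depends on the group proportions and on the number $K$ of classes. In the high-probability version, the deviation is of order $K\sqrt{\log(K/\delta)/N_{\min}}$, where $N_{\min}$ is the size of the smallest group in the sample.

The dependence on $K$ matters, because label sets with thousands of elements are common and minority groups are often small. Later work reduced it to a square root~\cite{xian23}. Uniform convergence over all shifts cannot do better, as the decision regions form a class of VC dimension $K-1$. We prove that the statistical cost of post-processing nevertheless does not depend on $K$ at all.

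\subsection{Main contributions}

We allow any number $M$ of groups, any level $\varepsilon\ge0$ and any base estimator of the conditional probabilities.
\begin{itemize}
\item We build a shifted-score classifier, computable by linear and quadratic programming, whose unfairness exceeds $\varepsilon$ by at most $C\sqrt{\log(M/\delta)/N_{\min}}$. Its risk exceeds that of the best $\varepsilon$-fair classifier by at most the same amount plus the error of the base estimators. The constant $C$ is absolute, and both bounds hold with high probability and in expectation (Theorem~\ref{thm:main}).
\item We prove that no procedure improves on this rate by more than an absolute constant (Theorem~\ref{thm:lower}).
\item We show that, when shifts are chosen by a convex program, the probability of each decision region stays close to its empirical frequency, as it would for a region fixed in advance (Proposition~\ref{prop:cell}).
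\item For the original rule of~\cite{denis}, this inequality gives a deviation of order $\sqrt{\log(K/\delta)/N_{\min}}+K/N_{\min}$ (Theorem~\ref{thm:original}).
\end{itemize}

\subsection{Related works}

Our main result strengthens Theorems~3.2--3.4 of~\cite{denis} (numbered as in the arXiv version). The closest later work is by Xian, Yin and Zhao~\cite{xian23}. They treat several groups by first choosing target prediction rates and then transporting each group to its target, and we use the same decomposition. Their Theorem~4.4 rests on VC and pseudo-dimension bounds, so its error terms grow at least like $\sqrt{K/N_{\min}}$. Other criteria and attribute-blind prediction are covered in~\cite{xian24,zhang26}.

Chzhen, Hebiri and Taturyan~\cite{cht24,cht25} minimize an entropy-smoothed dual by stochastic gradient methods, for a much wider family of constraints. They bound the constraint violation by the norm of a gradient map. For DP this norm is of order $N^{-1/2}$ up to logarithmic factors, and its leading term is already free of $K$. Their risk bound, however, multiplies it by the Euclidean norm of a dual vector with about $KM$ coordinates. Since a constant classifier is perfectly fair, the difficulty is to control both quantities at once. To our knowledge, no earlier result does so at the rate $N^{-1/2}$ independently of $K$. For binary labels, distribution-free guarantees and minimax rates under smoothness and margin conditions are given in~\cite{fairee,hou,zeng}.

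Several of our tools have a history. The random perturbation of the scores and the counting of ties come from~\cite{denis}. Computing moments of a data-dependent probability by adding sample points is a device from scenario optimization~\cite{campi}; see~\cite{garatti} for recent dimension-free risk estimates in that theory. There, an added point that satisfies the constraints leaves the solution unchanged. In our problem every point acts on the solution, and the new step is to cancel this action by a deterministic linear term. Lemma~\ref{lem:uniform} uses a variant of Maurer's vector contraction argument~\cite{maurer}.

\subsection{Outline of the paper}

Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:procedure} describes the procedure and states the upper and lower bounds, and Section~\ref{sec:conclusion} discusses their scope. All proofs are in the Appendix.

\section{Multi-class classification with demographic parity}
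\label{sec:setting}

Consider a feature $X$ in a measurable space, a sensitive attribute $S\in[M]$ and a label $Y\in[K]$, with $K,M\ge2$. Write $\pi_s=\PP(S=s)$ and $\pi_{\min}=\min_s\pi_s>0$. Let $\Delta_K$ be the probability simplex of $\R^K$, and let $\bp(x,s)\in\Delta_K$ have coordinates $p_k(x,s)=\PP(Y=k\mid X=x,S=s)$. A classifier $g$ maps $(x,s)$ to a label, possibly using independent randomization. Its risk is
\[
\cR(g)=\PP(g(X,S)\ne Y)=1-\E\big[p_{g(X,S)}(X,S)\big].
\]

\subsection{Demographic parity}

Let $q^s(g)\in\Delta_K$ be the vector of prediction rates in group $s$, that is, $q^s_k(g)=\PP(g(X,S)=k\mid S=s)$.

\begin{definition}
The unfairness of $g$ is $\cU(g)=\max_{s,s'\in[M]}\|q^s(g)-q^{s'}(g)\|_\infty$. We call $g$ $\varepsilon$-fair when $\cU(g)\le\varepsilon$.
\end{definition}

This is the measure used in~\cite{denis} for two groups and in~\cite{xian23} in general. For a classifier built from data, $\cR$ and $\cU$ are computed on a fresh point with the data held fixed, so they are random variables.

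\subsection{Optimal fair classifier}

Our benchmark is $\cR^*_\varepsilon=\inf\{\cR(g):\cU(g)\le\varepsilon\}$, where the infimum runs over all randomized classifiers. Under a continuity assumption it is attained by a rule of the form $\arg\max_k(p_k(x,s)-b^s_k)$~\cite{denis,xian23}. We use this fact only as motivation and do not need the assumption. For a shift $b\in\R^K$, define
\[
f_b(z)=\max_{k\in[K]}(z_k-b_k),\qquad
C_k(b)=\{z\in\R^K:\ z_k-b_k>z_j-b_j\ \text{ for all }j\ne k\}.
\]
We call $C_k(b)$ the \emph{cell} of class $k$. A vector that lies in no cell is \emph{tied} at $b$.

\section{Data-driven procedure}
\label{sec:procedure}

\subsection{Plug-in estimator}

We are given an estimator $\hp$ of $\bp$ with values in $\Delta_K$. It is trained on separate data and treated as fixed. Its error is measured by
\[
\mathcal E(\hp)=2\,\E\|\hp(X,S)-\bp(X,S)\|_\infty\ \le\ \E\|\hp(X,S)-\bp(X,S)\|_1 .
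\]
We also have $N$ independent copies $(X_i,S_i)$ of $(X,S)$. Let $X^s_1,\dots,X^s_{N_s}$ be the features observed in group $s$, and put $\hat\pi_s=N_s/N$ and $N_{\min}=\min_sN_s$. Fix $\delta\in(0,1)$ and $u\in(0,1]$, and set
\[
n=\lfloor N_{\min}/2\rfloor,\qquad L=\log(100M/\delta),\qquad \rho=\sqrt{L/n}.
\]
In each group we form two independent samples of score vectors,
\[
z^s_i=\hp(X^s_i,s),\qquad Z^s_i=\hp(X^s_{n+i},s)+\zeta^s_i,\qquad i\in[n],
\]
where the $\zeta^s_i$ are independent and uniform on $[0,u]^K$.

\paragraph{Step 1: target rates.} For $a\in\Delta_K$, let
\begin{equation}\label{eq:V}
\hat V_s(a)=\min_{b\in\R^K}\Big\{\frac1n\sum_{i=1}^nf_b(z^s_i)+\ip ba+\rho\|b\|_1\Big\}.
\end{equation}
Choose $\hat a^1,\dots,\hat a^M\in\Delta_K$ to maximize $\sum_s\hat\pi_s\hat V_s(a^s)$ subject to $\max_{s,s'}\|a^s-a^{s'}\|_\infty\le\varepsilon$.

\paragraph{Step 2: shifts.} For each $s$, let $\hat b^s$ be the minimizer of least Euclidean norm of
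\begin{equation}\label{eq:step2}
b\mapsto\frac1n\sum_{i=1}^nf_b(Z^s_i)+\ip b{\hat a^s}+9\rho\|b\|_1 .
\end{equation}
The resulting classifier is
\[
\hat g_\varepsilon(x,s)=\arg\max_{k\in[K]}\big(\hat p_k(x,s)+\zeta_k-\hat b^s_k\big),
\]
where $\zeta$ is a fresh uniform vector on $[0,u]^K$. If $n=0$ we output any classifier.

\medskip
The minima exist because $f_b(z)+\ip ba\ge\ip za$. By linear programming duality, $\hat V_s(a)$ is the largest average score of a fractional labeling of $z^s_1,\dots,z^s_n$ whose class frequencies are all within $\rho$ of $a$. Step~1 is therefore a linear program. Step~2 is a linear program followed by a Euclidean projection.

The $\ell_1$ penalties play two roles. They keep the procedure from correcting discrepancies that are as small as the sampling noise, whose cost in accuracy would add up over the classes. They also make $\hat b^s$ sparse, which limits the number of tied sample points.

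\subsection{Statistical guarantees}

\subsubsection{Universal fairness and risk guarantee}

\begin{theo}\label{thm:main}
Let $K,M\ge2$ and $\varepsilon\ge0$, and let the law of $(X,S,Y)$ and the estimator $\hp$ be arbitrary. Condition on $S_1,\dots,S_N$ and assume $\rho\le1/35$. With probability at least $1-\delta$, both
\begin{align}
\cU(\hat g_\varepsilon)&\le\varepsilon+33\rho,\label{eq:mainU}\\
\cR(\hat g_\varepsilon)&\le\cR^*_\varepsilon+\mathcal E(\hp)+\|\hat\pi-\pi\|_1+u+6\rho.\label{eq:mainR}
\end{align}
The same bounds hold for the conditional expectations of $\cU(\hat g_\varepsilon)$ and $\cR(\hat g_\varepsilon)$.
\end{theo}

The condition on $\rho$ only serves to fix the constants: with $33$ and $6$ replaced by $35$, the bounds are trivial when it fails. The number of classes enters only through the quality $\mathcal E(\hp)$ of the base estimator. Averaging over the group sizes gives the following statement.

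\begin{coro}\label{cor:exp}
Take $\delta=1/2$ and $u\le N^{-1/2}$. There is an absolute constant $C$ such that
\[
\E[\cU(\hat g_\varepsilon)]\le\varepsilon+C\sqrt{\frac{\log M}{N\pi_{\min}}},\qquad
\E[\cR(\hat g_\varepsilon)]\le\cR^*_\varepsilon+\mathcal E(\hp)+C\sqrt{\frac{\log M}{N\pi_{\min}}}.
\]
\end{coro}

If the level $\varepsilon$ must not be exceeded, it suffices to aim slightly lower.

\begin{coro}\label{cor:strict}
In the setting of Theorem~\ref{thm:main}, assume $\varepsilon'=\varepsilon-33\rho\ge0$. With probability at least $1-\delta$, the classifier $\hat g_{\varepsilon'}$ is $\varepsilon$-fair and its risk is at most the right-hand side of~\eqref{eq:mainR} plus $33\rho/\varepsilon$.
\end{coro}

\subsubsection{Optimality of the rate}

\begin{theo}\label{thm:lower}
Let $K,M\ge2$, $\varepsilon\in[0,1/2]$, $\delta\in(0,1/8]$ and $n_0\ge\log(M/\delta)$. Consider any procedure that knows $\bp$ and $\pi$, receives $n_0$ independent observations from each group, and returns a classifier $\hat g$. There is a distribution with $X\in\{1,2\}$ and uniform $\pi$ for which
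\[
\PP\left(\max\big\{\cU(\hat g)-\varepsilon,\ \cR(\hat g)-\cR^*_\varepsilon\big\}>\frac1{2000}\sqrt{\frac{\log(M/\delta)}{n_0}}\right)>\delta .
\]
\end{theo}

In this setting Theorem~\ref{thm:main} applies with $\hp=\bp$, $\hat\pi=\pi$ and $u\le\rho$, and it bounds the same maximum by $35\rho$. The minimax cost of post-processing at confidence $1-\delta$ is therefore $\sqrt{\log(M/\delta)/N_{\min}}$ up to absolute constants, for every $K$.

\subsubsection{Concentration of the learned cells}

The following result replaces uniform convergence in the fairness analysis.

\begin{prop}\label{prop:cell}
Let $Z_1,\dots,Z_n$ be independent with an arbitrary common law $P$ on $\R^K$, and let $\Phi:\R^K\to\R$ be convex and deterministic. Assume that $b\mapsto\sum_if_b(Z_i)+\Phi(b)$ almost surely has a minimizer, and let $\hat b$ be the one of least Euclidean norm. Fix $k\in[K]$ and put
\[
\mu=P(C_k(\hat b)),\qquad \nu=\#\{i\in[n]:Z_i\in C_k(\hat b)\}.
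\]
For every integer $m\in[n]$,
\begin{equation}\label{eq:moments}
\E\left[\mu^m\,\frac{\binom{n+m}m}{\binom{\nu+m}m}\right]\le1,\qquad
\E\left[\one_{\{\nu\ge m\}}\,\mu^{-m}\,\frac{\binom\nu m}{\binom nm}\right]\le1 .
\end{equation}
Consequently, for $0<x\le m$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:tail}
\Big|\mu-\frac\nu n\Big|\le\frac{2x}m\,\frac\nu n+\frac{3m}n .
\end{equation}
\end{prop}

Taking $m$ of order $\sqrt{nx}$ gives a deviation of order $\sqrt{x/n}$, although $\hat b$ has $K$ coordinates fitted on the same sample. When $K=2$ and the threshold is an order statistic, \eqref{eq:moments} reduces to the moments of the classical Beta law of its coverage~\cite{wilks}.

The proposition also applies to the rule of~\cite{denis}. There, the two groups are labeled $s=\pm1$, all $N_s$ points of group $s$ give perturbed scores $Z^s_i=\hp(X^s_i,s)+\zeta^s_i$, and the difference $\hat\beta$ of the two Lagrange multipliers minimizes
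\begin{equation}\label{eq:orig}
\beta\mapsto\sum_{s=\pm1}\frac1{N_s}\sum_{i=1}^{N_s}f_{s\beta}(\hat\pi_sZ^s_i)+\varepsilon\|\beta\|_1 .
\end{equation}
The prediction is $\tilde g(x,s)=\arg\max_k\big(\hat\pi_s(\hat p_k(x,s)+\zeta_k)-s\hat\beta_k\big)$.

\begin{theo}\label{thm:original}
Let $\hat\beta$ be the minimizer of least norm of~\eqref{eq:orig}. Conditionally on $S_1,\dots,S_N$ with $N_{\min}\ge1$, with probability at least $1-\delta$,
\[
\cU(\tilde g)\le\varepsilon+16\sqrt{\frac{\log(4K/\delta)}{N_{\min}}}+\frac{K-1}{N_{\min}} .
\]
\end{theo}

\section{Conclusion}
\label{sec:conclusion}

In the worst case, enforcing demographic parity at nearly optimal risk takes no more unlabeled data with many classes than with two, up to an absolute constant. This statement concerns attribute-aware classifiers and the class-by-class measure $\cU$. It does not address the estimation of $\bp$ or the faster rates available under margin conditions, and we have not optimized the constants. The proof of Proposition~\ref{prop:cell} uses the fact that the gradient of $b\mapsto f_b(z)$ is the same for all $z$ in a cell. The analogous property fails for equalized odds and for attribute-blind prediction, and we do not know whether guarantees free of $K$ hold there.

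\newpage
\appendix
\begin{center}{\Large\bf Appendix}\end{center}

Appendix~\ref{app:tech} contains two technical lemmas, and Appendix~\ref{app:proofs} proves the results of Section~\ref{sec:procedure}.

\section{Technical results}
\label{app:tech}

We use the following standard inequalities. If $B$ is binomial with parameters $(n,w)$, the Chernoff bounds state that $\PP(B\ge y)\le(enw/y)^y$ for $y>nw$ and that $\PP(B\le nw/2)\le e^{-nw/8}$. If $W$ is a function of $n$ independent variables and changes by at most $1/n$ when one of them is modified, then $\PP(W>\E W+t)\le e^{-2nt^2}$~\cite{mcdiarmid}.

\begin{lem}\label{lem:ties}
Let $Z_1,\dots,Z_n$ be independent vectors with Lebesgue densities on $\R^K$. Almost surely, for all $b\in\R^K$ simultaneously, the number of $Z_i$ tied at $b$ is at most $\#\{k:b_k\ne0\}$, and it is also at most $K-1$.
\end{lem}

\begin{proof}
For each tied $Z_i$ choose two distinct maximizing classes $j_i,k_i$, so that $Z_{ij_i}-Z_{ik_i}=b_{j_i}-b_{k_i}$. View $\{j_i,k_i\}$ as an edge of a multigraph on $[K]$, and merge all classes with $b_k=0$ into one vertex. If there are more than $\#\{k:b_k\ne0\}$ edges, there is a cycle, possibly a loop or a double edge. Summing along it cancels $b$ and gives $\sum_{i\in I}\pm(Z_{ij_i}-Z_{ik_i})=0$ for a nonempty set $I$ of distinct indices. There are finitely many relations of this form, none involves $b$, and each has probability zero. The second claim follows by replacing $b$ with $(b_k-b_1)_k$.
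\end{proof}

The next lemma is where we use that the scores sum to one.

\begin{lem}\label{lem:uniform}
Let $z_1,\dots,z_n$ be independent with law $P$ on $\Delta_K$, let $P_n$ be their empirical measure, and let $\rho\ge n^{-1/2}$. Define
\[
W^\pm=\sup_{b\in\R^K}\big\{\pm(P_n-P)f_b-\rho\|b\|_1\big\}.
\]
For each sign, $\E W^\pm\le3/\sqrt n$, and $\PP\big(W^\pm>3/\sqrt n+\sqrt{L/(2n)}\big)\le e^{-L}$ for all $L>0$.
\end{lem}

\begin{proof}
Put $\theta_k(b)=b_k-\min_jb_j\ge0$. Since some $\theta_k(b)$ is zero, for $z\in\Delta_K$ we have
\[
h_b(z):=f_b(z)+\min_jb_j=\max_k\,(z_k-\theta_k(b))_+\in[0,1].
\]
Moreover $(P_n-P)f_b=(P_n-P)h_b$. The tail bound thus follows from the bound in expectation and bounded differences. Let $\Lambda=n\rho/2$, and let all variables $\sigma$ below be independent random signs. Symmetrization gives
\begin{equation}\label{eq:sym}
\E W^\pm\le\frac2n\,\E\sup_b\Big\{\sum_i\sigma_ih_b(z_i)-\Lambda\|b\|_1\Big\}.
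\end{equation}
From now on we condition on the $z_i$.

\emph{Contraction.} Fix $i$ and write $\phi_k(b)=(z_{ik}-\theta_k(b))_+$. By Jensen's inequality, $\|v\|_\infty\le\E|\sum_k\sigma_{ik}v_k|$ for all $v\in\R^K$. Hence, for any function $F$ that is bounded above,
\begin{align*}
\E\sup_b\{\sigma_ih_b(z_i)+F(b)\}
&=\tfrac12\sup_{b,b'}\{h_b(z_i)-h_{b'}(z_i)+F(b)+F(b')\}\\
&\le\tfrac12\,\E\sup_{b,b'}\Big\{\Big|\sum_k\sigma_{ik}(\phi_k(b)-\phi_k(b'))\Big|+F(b)+F(b')\Big\}\\
&=\E\sup_b\Big\{\sum_k\sigma_{ik}\phi_k(b)+F(b)\Big\}.
\end{align*}
In the last step the absolute value is dropped by symmetry in $(b,b')$. Applying this for $i=1,\dots,n$ in turn bounds the expected supremum in~\eqref{eq:sym} by
\begin{equation}\label{eq:contracted}
\E\sup_b\Big\{\sum_k\int_{\theta_k(b)}^\infty B_k(t)\,dt-\Lambda\|b\|_1\Big\},
\qquad B_k(t)=\sum_i\sigma_{ik}\one_{\{z_{ik}>t\}} .
\end{equation}

\emph{Removing the supremum.} Let $t_0=(-\min_jb_j)_+$. Then $|\theta_k(b)-t_0|\le|b_k|$ for all $k$. Indeed, there is equality if $\min_jb_j\le0$, and otherwise $t_0=0\le\theta_k(b)\le b_k$. We move the lower limit of each integral to $t_0$ and use $|B_k|\le\Lambda+B_k^2/(4\Lambda)$ between $\theta_k(b)$ and $t_0$. As $B_k$ vanishes on $[1,\infty)$, the expression in braces in~\eqref{eq:contracted} is at most
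\[
\int_0^1\Big|\sum_kB_k(t)\Big|\,dt+\frac1{4\Lambda}\int_0^1\sum_kB_k(t)^2\,dt,
\]
which does not depend on $b$. Finally,
\[
\int_0^1\E\Big(\sum_kB_k(t)\Big)^2dt=\int_0^1\sum_k\E B_k(t)^2\,dt=\sum_{i,k}z_{ik}=n .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:contracted} is at most $\sqrt n+n/(4\Lambda)$. Therefore $\E W^\pm\le2/\sqrt n+1/(n\rho)\le3/\sqrt n$.
\end{proof}

\section{Proofs for Section~\ref{sec:procedure}}
\label{app:proofs}

\subsection{Concentration of the learned cells}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Say that $b$ \emph{solves} a convex function $G:\R^K\to\R$ if it is the minimizer of $G$ of least Euclidean norm. There is at most one such point. When it exists it is the limit, as $t\downarrow0$, of the minimizers of $G+t\|\cdot\|_2^2$, and otherwise these minimizers diverge. All the events and variables below are therefore measurable.

Solving is a local property: if two convex functions differ by a constant near $b$, then $b$ solves one if and only if it solves the other. Indeed, local minimizers are global, the two convex sets of minimizers then agree near $b$, and a local minimizer of the norm on a convex set is global.

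Extend the sample to independent vectors $Z_1,\dots,Z_{n+m}$ with law $P$. For $I\subset[n+m]$ and $\ell\in\mathbb Z$, let
\[
G_{I,\ell}(b)=\sum_{i\in I}f_b(Z_i)+\Phi(b)+\ell\,b_k .
\]
Let $J\subset I$ have $m$ elements, and write $Z_J\subset C_k(b)$ when $Z_i\in C_k(b)$ for all $i\in J$. In that case, since the cell is defined by strict inequalities, $f_{b'}(Z_i)=Z_{ik}-b'_k$ for all $i\in J$ and all $b'$ near $b$. So $G_{I,\ell+m}-G_{I\setminus J,\ell}$ is constant near $b$, and
\begin{equation}\label{eq:local}
\text{if }Z_J\subset C_k(b),\text{ then}\qquad b\text{ solves }G_{I,\ell+m}\iff b\text{ solves }G_{I\setminus J,\ell}.
\end{equation}

\emph{Adding points.} Take $I=[n+m]$ and $\ell=0$. For each $J\subset I$ of size $m$, let $b_J$ solve $G_{I\setminus J,0}$. Let $\nu_J=\#\{i\in I\setminus J:Z_i\in C_k(b_J)\}$ and $E_J=\{Z_J\subset C_k(b_J)\}$. If $E_J$ occurs, then by~\eqref{eq:local} $b_J$ is the solution $b'$ of $G_{I,m}$, which does not depend on $J$. Moreover $\nu_J+m$ then equals the number $\nu'$ of indices $i\in I$ with $Z_i\in C_k(b')$, and $J$ is a subset of these indices. Hence at most $\binom{\nu'}m$ of the events $E_J$ occur, and
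\[
\sum_J\one_{E_J}\Big/\binom{\nu_J+m}m\le1 .
\]
The pair $(b_J,\nu_J)$ is independent of $Z_J$ and has the law of $(\hat b,\nu)$. Each of the $\binom{n+m}m$ terms thus has expectation $\E\big[\mu^m/\binom{\nu+m}m\big]$. This proves the first inequality in~\eqref{eq:moments}.

\emph{Removing points.} Take $I=[n]$ and $\ell=-m$. For $J\subset I$ of size $m$, let now $b_J$ solve $G_{I\setminus J,-m}$ when a solution exists. By~\eqref{eq:local}, on the event $\{Z_J\subset C_k(\hat b)\}$ the point $b_J$ exists and equals $\hat b$. Conditioning on $(Z_i)_{i\in I\setminus J}$, with the convention $0\cdot\infty=0$, we get
\[
\E\big[\one_{\{Z_J\subset C_k(\hat b)\}}\,\mu^{-m}\big]
\le\E\big[\one_{\{b_J\text{ exists}\}}\one_{\{Z_J\subset C_k(b_J)\}}P(C_k(b_J))^{-m}\big]\le1 .
\]
Averaging over the $\binom nm$ sets $J$ proves the second inequality.

\emph{Tails.} We have $\binom{n+m}m/\binom{\nu+m}m\ge(n/(\nu+m))^m$ and $\binom\nu m/\binom nm\ge((\nu-m)_+/n)^m$. By Markov's inequality, with probability at least $1-2e^{-x}$,
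\[
e^{-x/m}(\nu-m)_+\le n\mu\le e^{x/m}(\nu+m).
\]
For $x\le m$ we have $e^{x/m}\le1+2x/m$ and $e^{-x/m}\ge1-x/m\ge0$. This gives $-x\nu/m-m\le n\mu-\nu\le2x\nu/m+3m$, and~\eqref{eq:tail} follows.
\end{proof}

We will also need the subdifferential of $b\mapsto n^{-1}\sum_if_b(Z_i)$. Its elements are the vectors $-\hat q$ with $\hat q=n^{-1}\sum_i\gamma_i$, where each $\gamma_i\in\Delta_K$ is supported on the maximizers of $k\mapsto Z_{ik}-b_k$. Every such $\hat q$ satisfies, for all $k$,
\begin{equation}\label{eq:subgrad}
0\le n\hat q_k-\#\{i:Z_i\in C_k(b)\}\le\#\{i:Z_i\text{ is tied at }b\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
The function~\eqref{eq:orig} is polyhedral, and it is bounded below since $f_{s\beta}(z)\ge z_1-s\beta_1$. So it has a minimizer. Let $x=\log(4K/\delta)$. We may assume $x\le N_{\min}$, as the bound is trivial otherwise.

Fix $s$ and condition on the sample of the other group. Proposition~\ref{prop:cell} applies to the vectors $\hat\pi_sZ^s_i$ and the shift $b=s\beta$, with the other group and the penalty absorbed into $\Phi$. Let $\mu^s_k$ and $\nu^s_k$ be the cell probabilities and counts. A fresh point is almost surely not tied, so $\mu^s=q^s(\tilde g)$. Take $m=\lceil\sqrt{N_sx}\rceil\le2\sqrt{N_sx}$ in~\eqref{eq:tail}. By a union bound, with probability at least $1-4Ke^{-x}=1-\delta$,
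\[
|\mu^s_k-\nu^s_k/N_s|\le8\sqrt{x/N_s}\qquad\text{for all }s,k.
\]
Optimality of $\hat\beta$ provides vectors $\hat q^{1},\hat q^{-1}$ as above with $\|\hat q^1-\hat q^{-1}\|_\infty\le\varepsilon$. By~\eqref{eq:subgrad} and Lemma~\ref{lem:ties}, both numbers $\hat q^s_k-\nu^s_k/N_s$ lie in $[0,(K-1)/N_{\min}]$. The triangle inequality concludes.
\end{proof}

\subsection{Upper bounds}

We first analyze Step~2 in one group. A plain union bound over the classes would cost a factor $\sqrt{\log K}$. We avoid it because the target is fixed before the sample is drawn, which determines in advance the classes that can receive a large mass.

\begin{lem}\label{lem:step2}
Let $L\ge5$, $\rho=\sqrt{L/n}\le1/35$ and $a\in\Delta_K$. Let $Z_1,\dots,Z_n$ be independent with a common law $P$ that has a density on $[0,2]^K$. Let $\hat b$ be the minimizer of least norm of $n^{-1}\sum_if_b(Z_i)+\ip ba+9\rho\|b\|_1$, and put $\mu_k=P(C_k(\hat b))$. There is a random variable $\Xi\ge0$ with
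\[
\PP(\Xi>0)\le33e^{-L},\qquad\E\,\Xi\le50\rho e^{-L},
\]
such that, almost surely,
\begin{equation}\label{eq:step2bounds}
\|\mu-a\|_\infty\le16\rho+\Xi,\qquad\ip{\hat b}{a-\mu}+2\rho\|\hat b\|_1\le2\,\Xi .
\end{equation}
\end{lem}

\begin{proof}
Write $\tau=9\rho\le9/35$, $\nu_k=\#\{i:Z_i\in C_k(\hat b)\}$ and $d_k=|\mu_k-\nu_k/n|$. Since $1/v-1\ge\log(1/v)$, we have
\begin{equation}\label{eq:elem}
e^{-x/v}\le e^{-x}v^5\qquad\text{for }x\ge5,\ v\in(0,1].
\end{equation}

\emph{Optimality conditions.} There is a vector $\hat q=n^{-1}\sum_i\gamma_i\in\Delta_K$ as in~\eqref{eq:subgrad} such that
\begin{equation}\label{eq:kkt}
\|\hat q-a\|_\infty\le\tau,\qquad \hat q_k-a_k=\tau\,\mathrm{sign}(\hat b_k)\quad\text{whenever }\hat b_k\ne0 .
\end{equation}
As $\|\hat q-a\|_1\le2$, the vector $\hat b$ has at most $2/\tau$ nonzero coordinates. Lemma~\ref{lem:ties} and~\eqref{eq:subgrad} then give
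\begin{equation}\label{eq:fewties}
0\le\hat q_k-\frac{\nu_k}n\le\frac2{n\tau}=\frac{2\rho}{9L}\le\rho .
\end{equation}

We also have $\|\hat b\|_\infty\le2$. Suppose first that $\hat b_k>0$. Then $\hat q_k>a_k$, so some $j$ has $\hat q_j<a_j$, and hence $\hat b_j\le0$. Since $\hat q_k>0$, class $k$ is a maximizer for some $Z_i$, and $\hat b_k\le\hat b_j+Z_{ik}-Z_{ij}\le2$. Suppose now that $\hat b_k<0$. Then some $j$ has $\hat q_j>a_j$, so $\hat b_j\ge0$ and $j$ is a maximizer for some $Z_i$. Thus $\hat b_k\ge\hat b_j+Z_{ik}-Z_{ij}\ge-2$.

\emph{A deterministic set of relevant classes.} Let $T_k$ be the set of $z\in\R^K$ with $\#\{j:z_j>z_k\}\le2/\tau$, and let $w_k=P(T_k)$. The coordinates of $z$ are distinct $P$-almost surely, so $\sum_kw_k\le2/\tau+1\le3/\tau$. Define
\[
\cK=\{k:\ a_k\ge\tau\ \text{ or }\ w_k\ge\tau/8\}.
\]

\emph{Classes outside $\cK$.} Let $k\notin\cK$. Since $a_k<\tau$, \eqref{eq:kkt} forces $\hat b_k\ge0$. If $k$ maximizes $j\mapsto z_j-\hat b_j$, then $z_k\ge z_j$ for all $j$ with $\hat b_j=0$, and so $z\in T_k$. In particular $\mu_k\le w_k<\tau$, whence
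\begin{equation}\label{eq:light}
|\mu_k-a_k|\le\tau\qquad\text{for }k\notin\cK .
\end{equation}
If moreover $\hat b_k\ne0$, then $\hat q_k\ge\tau$, so at least $n\tau$ sample points lie in $T_k$. We have $8w_k/\tau<1$, $e/8\le1/e$ and $n\tau\ge L/\tau\ge1$. The Chernoff bound therefore gives
\[
\PP(\hat b_k\ne0)\le(ew_k/\tau)^{n\tau}\le(8w_k/\tau)\,e^{-L/\tau}.
\]
Summing over $k$ and using~\eqref{eq:elem},
\begin{equation}\label{eq:lightsum}
\sum_{k\notin\cK}\PP(\hat b_k\ne0)\le24\tau^{-2}e^{-L/\tau}\le24\tau^3e^{-L}\le e^{-L}.
\end{equation}

\emph{Classes in $\cK$.} Let $v_k=\min(1,a_k+\tau)\ge\tau$, so that $\nu_k/n\le\hat q_k\le v_k$. For $1\le y\le1/\rho$, apply~\eqref{eq:tail} with $x=yL/v_k$ and $m=\lceil yn\rho\rceil$. This is allowed because $x\le yL/\rho=yn\rho\le m\le n$. Since $n\rho=L/\rho\ge3$, we have $m\le\frac43yn\rho$, and the right-hand side of~\eqref{eq:tail} is at most $2\rho+4y\rho\le6y\rho$. With~\eqref{eq:elem} we obtain
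\begin{equation}\label{eq:heavy}
\PP(d_k>6y\rho)\le2e^{-yL}v_k^5\qquad\text{for all }y\ge1,
\end{equation}
the case $y>1/\rho$ being trivial. If $a_k\ge\tau$, then $v_k^5\le v_k\le2a_k$. The other classes of $\cK$ number at most $24/\tau^2$ and have $v_k\le2\tau$. Hence
\[
\sum_{k\in\cK}v_k^5\le2+768\tau^3\le16 .
\]

\emph{Conclusion.} Define
\[
\Xi=\sum_{k\in\cK}(d_k-6\rho)_++11\rho\,\#\{k\notin\cK:\hat b_k\ne0\}.
\]
By~\eqref{eq:lightsum} and~\eqref{eq:heavy}, $\PP(\Xi>0)\le33e^{-L}$ and
\[
\E\,\Xi\le6\rho\int_1^\infty32e^{-yL}\,dy+11\rho e^{-L}\le50\rho e^{-L}.
\]
For $k\in\cK$, \eqref{eq:kkt} and~\eqref{eq:fewties} give $|\mu_k-a_k|\le d_k+\rho+\tau\le16\rho+\Xi$. Together with~\eqref{eq:light}, this proves the first bound in~\eqref{eq:step2bounds}.

We prove the second bound term by term. For $k\in\cK$, \eqref{eq:kkt} and~\eqref{eq:fewties} give
\[
\hat b_k(a_k-\mu_k)+2\rho|\hat b_k|=\hat b_k(\hat q_k-\mu_k)-7\rho|\hat b_k|\le|\hat b_k|(d_k-6\rho)\le2(d_k-6\rho)_+ .
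\]
For $k\notin\cK$, the same term is at most $11\rho|\hat b_k|\le22\rho\,\one_{\{\hat b_k\ne0\}}$ by~\eqref{eq:light}. Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $L\ge\log200>5$ and $e^{-L}=\delta/(100M)$. Given $S_1,\dots,S_N$, the targets $\hat a^s$ depend only on the samples of Step~1. Conditionally on these samples, we apply Lemma~\ref{lem:step2} in each group and obtain variables $\Xi_s$. A fresh perturbed score is almost surely not tied, so the vector $\mu$ of that lemma is $q^s(\hat g_\varepsilon)$.

Let $P^s$ be the law of $\hp(X,s)$ given $S=s$, let $P^s_n$ be the empirical measure of $(z^s_i)_i$, and let $W^\pm_s$ be the corresponding variables of Lemma~\ref{lem:uniform}. Since $3/\sqrt n+\sqrt{L/(2n)}\le3\rho$, the event
\[
\mathcal A=\{\Xi_s=0,\ W_s^+\le3\rho,\ W_s^-\le3\rho\ \text{ for all }s\}
\]
has probability at least $1-35Me^{-L}\ge1-\delta$. In addition,
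\begin{equation}\label{eq:means}
2\sum_s\E\,\Xi_s\le\rho,\qquad\E W_s^++\E W_s^-\le6/\sqrt n\le3\rho .
\end{equation}

\emph{Unfairness.} The targets satisfy $\|\hat a^s-\hat a^{s'}\|_\infty\le\varepsilon$. By~\eqref{eq:step2bounds},
\[
\cU(\hat g_\varepsilon)\le\varepsilon+32\rho+2\max_s\Xi_s .
\]
This proves~\eqref{eq:mainU} on $\mathcal A$, and in expectation by~\eqref{eq:means}.

\emph{Risk.} For a classifier $g$, let $A_s(g)=\E[\hat p_{g(X,s)}(X,s)\mid S=s]\in[0,1]$. Since $z_k\le f_b(z)+b_k$ for all $z$, $k$ and $b$, we have for every $b$
\[
A_s(g)\le P^sf_b+\ip b{q^s(g)}\le P^s_nf_b+\ip b{q^s(g)}+\rho\|b\|_1+W^-_s .
\]
Minimizing over $b$ gives $A_s(g)\le\hat V_s(q^s(g))+W_s^-$. If $g$ is $\varepsilon$-fair, then $(q^s(g))_s$ is feasible in Step~1, and so
\begin{equation}\label{eq:comparator}
\sum_s\hat\pi_sA_s(g)\le\sum_s\hat\pi_s\big(\hat V_s(\hat a^s)+W^-_s\big).
\end{equation}

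Next, $f_b$ is nondecreasing in each coordinate and $0\le\zeta_k\le u$. The definition of $\hat g_\varepsilon$ gives, with the data held fixed,
\[
P^sf_{\hat b^s}\le\E\big[f_{\hat b^s}(\hp(X,s)+\zeta)\mid S=s\big]\le A_s(\hat g_\varepsilon)+u-\ip{\hat b^s}{q^s(\hat g_\varepsilon)} .
\]
Evaluating~\eqref{eq:V} at $b=\hat b^s$ and then using~\eqref{eq:step2bounds}, we get
\begin{align}
\hat V_s(\hat a^s)&\le P^sf_{\hat b^s}+\ip{\hat b^s}{\hat a^s}+2\rho\|\hat b^s\|_1+W^+_s\notag\\
&\le A_s(\hat g_\varepsilon)+u+\ip{\hat b^s}{\hat a^s-q^s(\hat g_\varepsilon)}+2\rho\|\hat b^s\|_1+W^+_s\notag\\
&\le A_s(\hat g_\varepsilon)+u+2\,\Xi_s+W^+_s .\label{eq:ours}
\end{align}

Finally, every classifier $g'$ satisfies $|1-\cR(g')-\sum_s\pi_sA_s(g')|\le\mathcal E(\hp)/2$, and $|A_s(g)-A_s(\hat g_\varepsilon)|\le1$. Combining this with~\eqref{eq:comparator} and~\eqref{eq:ours}, for every $\varepsilon$-fair $g$,
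\begin{align*}
\cR(\hat g_\varepsilon)-\cR(g)
&\le\mathcal E(\hp)+\|\hat\pi-\pi\|_1+\sum_s\hat\pi_s\big(A_s(g)-A_s(\hat g_\varepsilon)\big)\\
&\le\mathcal E(\hp)+\|\hat\pi-\pi\|_1+u+\sum_s\hat\pi_s\big(W_s^++W_s^-+2\,\Xi_s\big).
\end{align*}
The last sum does not depend on $g$. It is at most $6\rho$ on $\mathcal A$, and its expectation is at most $4\rho$ by~\eqref{eq:means}. Taking the infimum of $\cR(g)$ proves~\eqref{eq:mainR} in both senses.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $t=N\pi_{\min}$. We may assume $t\ge16\log M$, since otherwise the bounds are trivial for $C\ge4$. By the Chernoff bound,
\[
\PP(N_{\min}<t/2)\le Me^{-t/8}\le e^{-t/16}\le4/\sqrt t,
\]
and on this event we bound $\cU$ and $\cR$ by $1$. On its complement we have $n\ge t/8$. As $L=\log(200M)\le9\log M$, it follows that $\rho\le\sqrt{72\log(M)/t}$, and we apply Theorem~\ref{thm:main} with both constants replaced by $35$. It remains to note that $u\le t^{-1/2}$ and $\E\|\hat\pi-\pi\|_1\le\sqrt{M/N}\le t^{-1/2}$.
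\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Let $g$ be $\varepsilon$-fair. The classifier that follows $g$ with probability $\varepsilon'/\varepsilon$ and otherwise predicts class $1$ is $\varepsilon'$-fair. Its risk is at most $\cR(g)+1-\varepsilon'/\varepsilon$. Hence $\cR^*_{\varepsilon'}\le\cR^*_\varepsilon+33\rho/\varepsilon$, and we apply Theorem~\ref{thm:main} at level $\varepsilon'$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta=\frac1{10}\sqrt{\log(M/\delta)/n_0}\le\frac1{10}$, $H=\{1,\dots,\lceil M/2\rceil\}$ and $t=\lfloor M/200\rfloor$. For $T\subset H$, let $P_T$ be the law under which $S$ is uniform, $Y=X\in\{1,2\}$, and
\[
P_T(X=1\mid S=s)=\begin{cases}1/2+\eta&\text{if }s\in T,\\1/2&\text{if }s\in H\setminus T,\\1/2-\varepsilon&\text{if }s\notin H.\end{cases}
\]
All these laws share the same $\bp$ and $\pi$. Start from the rule $g(x,s)=x$ and move a mass $\eta$ from label $1$ to label $2$ in each group of $T$. The result is $\varepsilon$-fair, so $\cR^*_\varepsilon\le\eta|T|/M$ under $P_T$.

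Say that $g$ \emph{succeeds for $T$} if $\cU(g)\le\varepsilon+\eta/200$ and $\cR(g)\le\cR^*_\varepsilon+\eta/200$ under $P_T$. Suppose, for a contradiction, that for every $T$ the procedure succeeds for $T$ with probability at least $1-\delta$ when the data come from $P_T$.

Let $r_s(g)$ be the error rate of $g$ in group $s$ under $P_\emptyset$, and call the group \emph{accurate} if $r_s(g)\le\eta/4$. This notion does not depend on $T$. Under $P_T$, the error rate in group $s$ lies between $r_s(g)/2$ and $3r_s(g)/2$, and it equals $r_s(g)$ if $s\notin T$. It also bounds $|q^s_1(g)-P_T(X=1\mid S=s)|$. We deduce two facts.
\begin{enumerate}
\item[(a)] If some group in $T$ and some group outside $H$ are both accurate, then $\cU(g)\ge\varepsilon+\eta-3\eta/8-\eta/4$ under $P_T$. So $g$ does not succeed for $T$.
\item[(b)] If $|T|=t$ and $g$ succeeds for $T$, then $\frac1{2M}\sum_sr_s(g)\le\eta/100$, so at most $0.08M$ groups are not accurate. There are at least $M/3$ groups outside $H$ and at least $0.495M$ groups in $H\setminus T$. Hence some group outside $H$ is accurate, and so are at least $4/5$ of the groups in $H\setminus T$. By (a), no group in $T$ is accurate.
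\end{enumerate}

Draw $T$ uniformly among the subsets of $H$ of size $t$, and then $j$ uniformly in $H\setminus T$. Let $Q$ be the joint law of $T$, $j$, the data and the output $\hat g$ when the data come from $P_T$. Let $Q'$ be this law when they come from $P_{T\cup\{j\}}$. Consider the event
\[
E=\{\text{for $\hat g$, some group outside $H$ is accurate, and $j$ is the only accurate group in }T\cup\{j\}\}.
\]
By (b), $Q(E)\ge\frac45(1-\delta)\ge\frac12$. The two laws differ only through the $n_0$ observations of group $j$, so
\[
\E_{Q'}\big[(dQ/dQ')^2\big]=(1-4\eta^2)^{-n_0}\le e^{8n_0\eta^2}=(M/\delta)^{0.08}.
\]
The Cauchy--Schwarz inequality gives $Q'(E)\ge\frac14(M/\delta)^{-0.08}$.

On the other hand, by (a), $E$ implies that $\hat g$ does not succeed for $T\cup\{j\}$, an event of $Q'$-probability at most $\delta$. Under $Q'$, given the set $T\cup\{j\}$ and $\hat g$, the index $j$ is uniform on that set, and at most one of its $t+1$ possible values realizes $E$. Therefore $Q'(E)\le\delta/(t+1)$.

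With $x=(t+1)/(4\delta)$, we have shown that $x\le(M/\delta)^{0.08}$. But $x\ge2$ and $M/\delta\le800x\le x^{11}$. Hence $x\le x^{0.88}$, a contradiction.
\end{proof}

\end{document}
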